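\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\begin{document}

\title{Exact Bounds on the Temperature Dependence of the Spin-Peierls Energy
Gap and the Anomalous Exponent of CuGeO$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The energy gap of CuGeO$_3$ has been fitted to a power $I^a$ of the
superlattice intensity, both with $a\approx1/6$ and with the Cross-Fisher value
$a=1/3$. We consider quantum spin chains coupled to a classical
three-dimensional lattice, keeping all fluctuations of both. We prove that the
temperature derivative of the neutron line shape is at most of order
$1+\sqrt{c\chi}$, where $c$ is the specific heat and $\chi$ is the
susceptibility of the distortion. The shift of a resolved line from its position
at $T_c$ then obeys $\alpha+4\beta a+\gamma\ge2$, which gives $a\ge1/2$ at an
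Ising, tricritical or mean-field transition. Neither fitted exponent can
therefore be the critical law of such a line. The result holds at every coupling
for Heisenberg chains, and for arbitrary frustration if the lattice is stiff
along the chains. We also prove that $a\ge1/4$ in the ground state of any
finite-range isotropic spin-$1/2$ chain that does not dimerize spontaneously.
\end{abstract}

\maketitle

Below $T_c\approx14$ K the $S=1/2$ chains of CuGeO$_3$ undergo a spin-Peierls
distortion \cite{hase}. Its amplitude $\delta$ is seen through superlattice
reflections of intensity $I\propto\delta^2$ \cite{hirota}, and it is accompanied
by a triplet gap $\Delta$ that reaches about 2 meV \cite{nishi}. The scaling
theory of Cross and Fisher \cite{cross} gives $\Delta\propto\delta^{2/3}$ in the
ground state. It is customary to carry this relation up to the transition, where
it reads $\Delta\propto I^a$ with $a=1/3$.

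Experiments have not agreed on $a$. Writing $t=1-T/T_c$, Martin {\it et al.}
\cite{martin} found $I\propto t^{2\beta}$ with $\beta=0.33$, and
$a=0.147\pm0.012$. Lussier {\it et al.} \cite{lussier} obtained a similar value.
Second-neighbor exchange \cite{castilla} and interchain exchange \cite{nishi}
are both appreciable in this compound and might be suspected of changing the
exponent. Birgeneau {\it et al.} \cite{birgeneau} later fitted the gap with
$a=1/3$ by using a nearly tricritical order parameter, and they questioned the
``pseudogap'' reported above $T_c$ \cite{lorenzo}. Haravifard {\it et al.}
\cite{haravifard} found a finite gap at $T_c$ in a lightly doped crystal. Their
fits to $\Delta-\Delta_c\propto I^a$ gave values of $2a$ from $0.43$ to $1.0$,
depending on the line shape and background assumed.

On the theoretical side, treatments of the gap below $T_c$ generally replace the
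lattice by a uniform distortion \cite{cross,klumper}, which removes its critical
fluctuations. We know of no exact restriction on $a$ that includes them. We will
derive one, of the same type as Rushbrooke's inequality \cite{rushbrooke}, and
compare it with the fits above. We will then show that second-neighbor exchange
cannot give $a=1/6$ in the ground state either.

Our model lives on a periodic cubic lattice of $N=L^3$ sites, with $L$ even and
chains along the unit vector ${\bf e}$. Distances are counted in lattice steps.
Each site has a spin $1/2$ and a classical displacement $\phi_x\in\mathbb R$.
The magnetic and elastic energies are
\begin{align}
H(\phi)&=\sum_xJ(\eta_x\phi_x)\,h_x+H_1,\qquad
h_x={\bf S}_x\cdot{\bf S}_{x+{\bf e}},\\
U(\phi)&=\sum_xV(\phi_x)+\tfrac12\,\phi\cdot{\cal K}\phi,\qquad
\phi\cdot{\cal K}\phi=\sum_{\langle xy\rangle}K_{xy}(\phi_x-\phi_y)^2 .
\end{align}
The sign $\eta_x$ alternates along each chain, so that constant $\phi$ is a
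dimerization. The function $J$ is smooth, positive and nondecreasing, with $J$,
$J'$ and $J''$ bounded. The term $H_1$ is any bounded, finite-range, isotropic
exchange that does not depend on $\phi$. Exchange bonds crossing the faces of
the box are omitted, so the chains are open. The potential $V$ is smooth and
even, has bounded $V''$, and grows quadratically. It may be harmonic, in which
case any transition is driven by the spins. The nearest-neighbor springs are
$K_\parallel>0$ along the chains and $K_\perp>0$ between them.

We set $\hbar=k_B=J(0)=1$ and $\lambda=1/T$, and we keep $T$ in a fixed compact
interval of positive temperatures. Tracing out the spins leaves the lattice
weight $e^{-\Phi}$, where
\begin{equation}
\Phi=\lambda(U+W)-bM,\qquad W=-T\ln{\rm Tr}\,e^{-\lambda H(\phi)},\qquad
M=\sum_x\phi_x .
\end{equation}
The field $b$ selects a domain. Overbars, $\Var$ and $\Cov$ refer to this
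weight, and $\langle\cdot\rangle$ is the spin average at fixed $\phi$. In terms
of the convex function $\psi(\lambda,b)=N^{-1}\ln\int e^{-\Phi}d\phi$, put
\begin{equation}
c=\lambda^2\partial_\lambda^2\psi,\qquad m=\partial_b\psi,\qquad
\chi=\partial_b^2\psi=N^{-1}\Var M .
\end{equation}
In the limit $N\to\infty$ followed by $b\downarrow0$, these are the specific
heat, the order parameter $\delta$, and the diffuse intensity at the
superlattice position.

The spins evolve in the frozen lattice, $X(s)=e^{iHs}Xe^{-iHs}$. A spectrometer
records the integral of $S^{zz}(q,\omega)$ against a fixed smooth function
$\rho(q)\ge0$ and a real function $f(\omega)=\int g(s)e^{-i\omega s}ds$. If
$\rho_r$ are the Fourier coefficients of $\rho$, the recorded intensity is
\begin{equation}
{\cal S}=\overline F/N,\qquad
F={\rm Re}\sum_{x,x'}\rho_{x-x'}\int ds\,g(s)\,
\langle S^z_x(s)S^z_{x'}\rangle .
\label{F}
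\end{equation}
Let $d=1$, $2$ or $3$ according to whether the exchange bonds join the spins
into chains, planes or the whole crystal, and define
\begin{equation}
[f]=\int ds\,|g(s)|\,(1+|s|)^{d+1}.
\end{equation}
The positive constants $C$ and $\mu$ below may change from line to line. They
never depend on $N$, $b$, $T$, $\phi$ or $f$.

We need the spins on a {\it frozen} lattice to be noncritical. Precisely, let
$X$ and $Y$ act on boxes of $n_X$ and $n_Y$ sites, a distance $r$ apart in one
connected piece of the exchange network. We require
\begin{equation}
|\langle XY\rangle-\langle X\rangle\langle Y\rangle|
\le Cn_Xn_Y\|X\|\,\|Y\|\,e^{-\mu r}.
\label{cluster}
\end{equation}
For $d=1$ this is a theorem of Bergamaschi and Chen (Ref.~\onlinecite{bc},
Corollary I.2), which extends earlier work \cite{araki,kimura}. It gives
Eq.~(\ref{cluster}) for operators on disjoint intervals of any finite open
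chain, without translation invariance. The constants depend only on the spin,
the range of the interactions and a bound on their strength in units of $T$.

We treat three cases.
\begin{itemize}
\item[(A)] $H_1=0$. Nothing further is required of $J$, $V$ or the springs.
\item[(B)] $H_1$ acts within the chains and may be frustrated. We require that
$K_\parallel$ exceed a finite threshold, independent of $N$.
\item[(C)] $H_1$ also couples the chains. We assume Eq.~(\ref{cluster}), and
require that both springs exceed a finite threshold at fixed
$K_\perp/K_\parallel$.
\end{itemize}
The springs cost no energy for a uniform dimerization, so these thresholds do
not oppose the spin-Peierls instability.

{\it Theorem 1.} In each of the three cases, for every $N$ and $b$,
\begin{equation}
|\partial_\lambda{\cal S}|\le C[f]\,\bigl(1+\sqrt{c\chi}\,\bigr),\qquad
|\partial_b{\cal S}|\le C[f]\,\chi .
\label{main}
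\end{equation}

The proof rests on three lemmas. The first says that a single displacement has a
bounded effect on $F$. The other two show that no quantity with this property
can fluctuate more strongly than the order parameter.

{\it Lemma 1.} With constants that do not depend on the springs,
\begin{equation}
|\partial F/\partial\phi_z|\le C[f],\qquad
|\partial_\lambda F|\le CN[f],\qquad
|\partial^2W/\partial\phi_y\partial\phi_z|\le Ce^{-\mu|y-z|}.
\label{local}
\end{equation}

{\it Proof.} Let $Y=S^z_x(s)S^z_{x'}$ and $n=1+|s|+|x-x'|$. Isotropy gives
$\langle S^z\rangle=0$, so only pairs in the same piece of the network
contribute. The derivative of $\langle Y\rangle$ with respect to the coefficient
of one term $h$ of $H$ is
\begin{equation}
i\int_0^sdu\,\langle[h(u),S^z_x(s)]S^z_{x'}\rangle-\lambda\,(h;Y),
\label{deriv}
\end{equation}
where $(h;Y)$ is the connected Duhamel function. As in
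Ref.~\onlinecite{hastings}, we write it as
\begin{equation}
(h;Y)=\int du\,k(u)\left[\tfrac12\langle h(u)Y+Yh(u)\rangle
-\langle h\rangle\langle Y\rangle\right],\qquad
k(u)=\frac2{\pi\lambda}\ln\coth\frac{\pi|u|}{2\lambda}.
\label{duhamel}
\end{equation}
This is checked in the eigenbasis of $H$, since $k$ has Fourier transform
$\tanh(\lambda\omega/2)/(\lambda\omega/2)$. The kernel $k$ is positive, has unit
integral and decays exponentially. The two terms of Eq.~(\ref{deriv}) are thus
at most $Cn$ and $C$ in modulus.

By the Lieb-Robinson bound \cite{lr}, a local operator evolved for a time $u$
lies within $Ce^{\mu(v|u|-R)}$ in norm of an operator supported within distance
$R$ of its original position. Here $v$ is independent of $\phi$. Suppose that
the distance $r$ from $h$ to $x$ exceeds a large multiple of $n$. The commutator
in Eq.~(\ref{deriv}) is then exponentially small in $r$, and so is the part of
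Eq.~(\ref{duhamel}) with $|u|>r/8v$. In the remaining part we replace $h(u)$ and
$Y$ by operators supported within $r/4$ of their centers, again with
exponentially small error, and apply Eq.~(\ref{cluster}). Hence, for all $r$,
the two terms are bounded by $Cn\epsilon_n(r)$ and $C\epsilon_n(r)$, where
$\epsilon_n(r)=\min\{1,e^{-\mu(r-Cn)}\}$. Both vanish if $h$ belongs to another
piece of the network.

The sum of $\epsilon_n$ over a $d$-dimensional lattice is at most $Cn^d$. Taking
$h=h_z$ and summing over $x$ at fixed $x-x'$ gives $Cn^{d+1}$. Since $\rho_r$
decays faster than any power, the first bound follows. The second follows in the
same way from $\partial_\lambda\langle Y\rangle=-\sum_h(h;Y)$. Finally
\begin{equation}
\frac{\partial^2W}{\partial\phi_y\partial\phi_z}
=\delta_{yz}J''(\eta_y\phi_y)\langle h_y\rangle
-\lambda\eta_y\eta_zJ'(\eta_y\phi_y)J'(\eta_z\phi_z)\,(h_y;h_z),
\end{equation}
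and the same estimate with $Y=h_z$ gives the third. $\square$

{\it Lemma 2.} Suppose there is a constant, symmetric, positive definite matrix
$D$ with nonnegative entries, such that the off-diagonal entries of
$D\Phi''(\phi)$ are nonpositive for all $\phi$. Here $\Phi''$ is the Hessian. If
$|\partial F/\partial\phi_z|\le\ell$ for all $z$ and $\phi$, then
\begin{equation}
\Var F\le\ell^2\Var M,\qquad|\Cov(F,M)|\le\ell\Var M .
\label{var}
\end{equation}

{\it Proof.} We use the diffusion method of Herbst and Pitt \cite{herbst}. The
process $d\phi=-D\nabla\Phi\,d\sigma+\sqrt{2D}\,dB_\sigma$, with $B$ a Brownian
motion, has a Lipschitz drift. It is reversible and ergodic for the weight
$e^{-\Phi}$. Let $P_\sigma$ be its semigroup. The Jacobian $\Psi$ of
$\phi(\sigma)$ with respect to $\phi(0)$ solves $d\Psi/d\sigma=-D\Phi''\Psi$
with $\Psi(0)=1$. The off-diagonal coefficients of this equation are
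nonnegative, so $\Psi$ has nonnegative entries. Thus $P_\sigma$ preserves the
class of functions with bounded gradient that are nondecreasing in every
$\phi_z$. For two such functions, integration by parts gives
\begin{equation}
\Cov(F_1,F_2)=-\int_0^\infty d\sigma\,\frac d{d\sigma}\overline{F_1P_\sigma F_2}
=\int_0^\infty d\sigma\,\overline{\nabla F_1\cdot D\nabla P_\sigma F_2}\ge0 .
\end{equation}
Following Newman \cite{newman}, we note that $\ell M\pm F$ are nondecreasing.
The inequalities $\Cov(\ell M+F,\ell M-F)\ge0$ and $\Cov(\ell M\pm F,M)\ge0$ are
Eq.~(\ref{var}). $\square$

{\it Lemma 3.} Such a matrix $D$ exists in each of the cases (A), (B) and (C).

{\it Proof for case (A).} We take $D=1$. The off-diagonal entries of ${\cal K}$
are nonpositive, and $W$ is a sum over chains. Because $J'\ge0$, it suffices to
show that the partition function $Z$ of an open chain with arbitrary couplings
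$J_j>0$ obeys
\begin{equation}
(-1)^{i+j}\,\partial^2\ln Z/\partial J_i\partial J_j\ge0,\qquad i\ne j .
\label{sign}
\end{equation}
This comes from the loop representation of Aizenman and Nachtergaele \cite{an},
which we recall in discrete form. Let $\Pi_j=\frac12-2h_j$, which is twice the
singlet projector, and let $y_j=(e^{\lambda J_j/n}-1)/2$. Apart from the factor
$\exp(-\lambda\sum_jJ_j/4)$, which does not affect Eq.~(\ref{sign}), $Z$ is the
limit as $n\to\infty$ of
\begin{equation}
Z_n={\rm Tr}\Bigl[\prod_{j\ \rm odd}(1+y_j\Pi_j)
\prod_{j\ \rm even}(1+y_j\Pi_j)\Bigr]^n
=\sum2^{\,\#\rm loops}\prod_jy_j^{n_j}.
\label{loops}
\end{equation}
Each bond has $n$ slots. The sum runs over the ways of filling slots with $\Pi$,
and $n_j$ counts the filled slots on bond $j$. The factor 2 per loop arises
because rotating every second spin by $\pi$ about the $y$ axis turns $\Pi$ into
$\sum_{\tau,\tau'}|\tau\tau\rangle\langle\tau'\tau'|$.

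Draw the world lines as concentric circles. They divide the plane into rings
$0,\dots,L$, including the inner disk and the exterior. A filled slot on bond
$j$ blocks ring $j$ and opens a passage between rings $j-1$ and $j+1$. The
number of loops is one less than the number of resulting regions. Assign $\xi=1$
to filled slots on even bonds and to empty slots on odd bonds, and $\xi=0$ to
the others. The odd regions are then the connected components of a graph whose
open edges are the slots with $\xi=1$. The even regions are those of a graph
whose open edges are the slots with $\xi=0$.

A number of components is a supermodular function of the set of open edges, and
hence also of its complement. The weights in Eq.~(\ref{loops}) therefore satisfy
the Fortuin-Kasteleyn-Ginibre lattice condition in $\xi$, so increasing
functions of $\xi$ have nonnegative covariance \cite{fkg}. Each $(-1)^jn_j$ is
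increasing. For $i\ne j$, $\partial^2\ln Z_n/\partial J_i\partial J_j$ is a
positive multiple of the covariance of $n_i$ and $n_j$. The Trotter limit is
locally uniform in complex $J_j$, so the derivatives converge and
Eq.~(\ref{sign}) follows.

{\it Proof for cases (B) and (C).} Equation (\ref{sign}) is no longer available,
and nearest-neighbor springs cannot cancel an entry of the wrong sign between
distant sites. We take instead the lattice Green function
$D=({\cal K}+\kappa)^{-1}$, with $\kappa>0$ to be chosen. Write
$T\Phi''={\cal K}+Q$. By Lemma 1 and the bound on $V''$, we have
$|Q_{yz}|\le C_0e^{-\mu|y-z|}$, with $C_0$ and $\mu$ now fixed and independent
of the springs. For $x\ne z$,
\begin{equation}
T(D\Phi'')_{xz}=-\kappa D_{xz}+\sum_yD_{xy}Q_{yz}.
\label{offdiag}
\end{equation}
The entries of $D$ are positive. The ratio $p(r)=D_{r0}/D_{00}$ is the
probability that a walk started at $r$, jumping at rates $K_{xy}$ and killed at
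rate $\kappa$, ever visits the origin. The Markov property gives
$p(r+r')\ge p(r)p(r')$, or equivalently $D_{xy}\le D_{xz}/p(y-z)$. Hence
Eq.~(\ref{offdiag}) is nonpositive provided that
\begin{equation}
\sum_y|Q_{yz}|/p(y-z)\le\kappa .
\label{cond}
\end{equation}
Wrapping the walk onto a torus can only increase $p$, so we may estimate $p$ on
the infinite lattice.

In case (B), $Q$ connects only sites of one chain. Fix
$\kappa=C_0\sum_{j\in\mathbb Z}e^{-\mu|j|/2}$. The one-dimensional walk is
recurrent, so $p({\bf e})\to1$ as $K_\parallel\to\infty$. Once
$p({\bf e})\ge e^{-\mu/2}$ we have $p(j{\bf e})\ge e^{-\mu|j|/2}$, and
Eq.~(\ref{cond}) holds.

In case (C), let the springs grow at fixed ratio and fixed $\kappa$. Then $p(r)$
tends to the hitting probability of a three-dimensional walk without killing,
which is at least $c_0/(1+|r|)$ for some $c_0>0$. Choose an integer $R$ with
$c_0/(1+R)\ge2e^{-\mu R/2}$. This choice does not involve $\kappa$, so we may
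next fix $\kappa=C_0e^{\mu R/2}\sum_{r\in\mathbb Z^3}e^{-\mu|r|/2}$. For stiff
enough springs $p(r)\ge e^{-\mu R/2}$ whenever $|r|\le R$. It follows that
$p(r)\ge e^{-\mu(|r|+R)/2}$ for all $r$, and Eq.~(\ref{cond}) holds. $\square$

{\it Proof of Theorem 1.} Let
${\cal E}=\partial_\lambda\Phi=U+\langle H\rangle$. Then
\begin{equation}
N\partial_\lambda{\cal S}=\overline{\partial_\lambda F}-\Cov(F,{\cal E}),\qquad
N\partial_b{\cal S}=\Cov(F,M).
\end{equation}
Moreover
$NT^2c=\Var{\cal E}+\overline{\langle H^2\rangle-\langle H\rangle^2}
\ge\Var{\cal E}$.
The three lemmas give $\Var F\le C[f]^2N\chi$ and $|\Cov(F,M)|\le C[f]N\chi$.
The Schwarz inequality for $\Cov(F,{\cal E})$, with the bound on
$\partial_\lambda F$, completes the proof. $\square$

We now approach the transition. Spectra are understood in the limit $N\to\infty$
followed by $b\downarrow0$, along any subsequence on which they converge. Let
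$\nu_T(A)$ be the intrinsic spectral weight in an energy window $A$, averaged
with $\rho(q)$, and let $A^\Gamma$ be the window enlarged by $\Gamma$ on both
sides.

A gap is extracted from data in one of two ways. It is either a maximum of the
scan broadened by a Gaussian energy resolution, or a parameter in a
least-squares fit of a smooth family of line shapes to finitely many points of
that scan. We call the line {\it resolved} if this determination is
nondegenerate at $T_c$. That is, the maximum has nonzero curvature, or the
minimum of the fit has a nonsingular Hessian. We write $\Delta_c$ for the value
at $T_c$ and $\Delta(T)$ for its continuation to nearby temperatures.

{\it Theorem 2.} Suppose that in the above limit $c\le Ct^{-\alpha}$ and
$\chi\le Ct^{-\gamma}$, locally uniformly for $T<T_c$, with
$0\le\alpha+\gamma<2$. Put $\zeta=1-(\alpha+\gamma)/2$.
\begin{itemize}
\item[(i)] The spectrum has a limit as $T\uparrow T_c$, and
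$|{\cal S}(T)-{\cal S}(T_c)|\le C[f]\,t^\zeta$.
\item[(ii)] A resolved line obeys $\Delta(T)-\Delta_c=O(t^\zeta)$.
\item[(iii)] For windows $A$ of bounded length and $0<\Gamma\le1$,
\begin{equation}
\nu_{T_c}(A)\le\nu_T(A^\Gamma)+C\,\Gamma^{-d-1}t^\zeta ,
\label{window}
\end{equation}
and the same holds with $\nu_T$ and $\nu_{T_c}$ exchanged.
\item[(iv)] If $\delta(T_c)=0$, the spectrum has the same limit as
$T\downarrow T_c$. A resolved line then persists in an interval above $T_c$.
\end{itemize}

{\it Proof.} For (i), integrate the first bound of Eq.~(\ref{main}) between two
temperatures below $T_c$, take the limit in $N$ and $b$, and let one temperature
tend to $T_c$.

For (ii), moving the resolution function to an energy $E$ multiplies $g$ by
$e^{iEs}$. Thus (i) holds, uniformly in $E$, for the scan and for its first two
derivatives in $E$. A simple zero of the first derivative therefore moves by
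$O(t^\zeta)$. For a fit, the implicit function theorem makes the parameters
smooth functions of the data points, each of which moves by $O(t^\zeta)$.

For (iii), let $f$ be the indicator function of $A^{\Gamma/2}$ convolved with a
smooth nonnegative bump of unit area, scaled to the interval
$[-\Gamma/2,\Gamma/2]$. This $f$ lies between the indicators of $A$ and
$A^\Gamma$. Its transform obeys
$|g(s)|\le C(1+|s|)^{-1}(1+\Gamma|s|)^{-d-2}$, so $[f]\le C\Gamma^{-d-1}$, and
(i) applies.

For (iv), we compare two temperatures by a detour through a field
$b'\in[b,2b]$, where $0<b<1$. By the second bound of Eq.~(\ref{main}), raising
the field changes ${\cal S}$ by at most $C[f]$ times the change in $m$. In the
limit $m\ge0$ at positive field, because $\psi$ is convex and is even in $b$
(translate by ${\bf e}$ and reverse $\phi$). At the field $b'$ we integrate the
first bound over $\lambda$, average over $b'$, and apply the Schwarz inequality.
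The integrals $\int c\,d\lambda$ and $\int\chi\,db'$ are bounded, since $\psi$
is convex and locally bounded uniformly in $N$. The result is
\begin{equation}
|{\cal S}(\lambda_1)-{\cal S}(\lambda_2)|\le C[f]\left\{m(\lambda_1,2b)
+m(\lambda_2,2b)+\bigl(|\lambda_1-\lambda_2|/b\bigr)^{1/2}\right\},
\end{equation}
where $m$ is now the right derivative of the limiting $\psi$ and so is upper
semicontinuous. Let $\lambda_1,\lambda_2\to1/T_c$ and then $b\to0$. The braces
are bounded in the limit by $2\delta(T_c)=0$. Persistence of the line follows as
in (ii). $\square$

Suppose now that $|\Delta-\Delta_c|\propto I^a$ with $I\propto t^{2\beta}$, the
case $\Delta_c=0$ included. For a resolved line, part (ii) gives
\begin{equation}
\alpha+4\beta a+\gamma\ge2 ,
\label{rush}
\end{equation}
where $\alpha$ and $\gamma$ are the exponents below $T_c$. The three-dimensional
Ising, tricritical and mean-field exponents all satisfy
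$\alpha+2\beta+\gamma=2$. In each of these cases Eq.~(\ref{rush}) becomes
\begin{equation}
a\ge1/2 .
\end{equation}
The line thus shifts at most linearly in the distortion.

Part (iii) covers a line that becomes arbitrarily sharp and collapses to zero
energy, which no fixed resolution could follow. Suppose the opening of the gap
expels a fixed amount of weight from low energies, in the sense that
$\nu_{T_c}(|\omega|\le\Delta/4)-\nu_T(|\omega|\le\Delta/2)$ stays above a
positive constant. Equation (\ref{window}) with $\Gamma=\Delta/4$ then gives
$\Delta=O(t^{\zeta/(d+1)})$. For chains, with any of the same sets of exponents,
this means $a\ge1/4$.

The fit of Martin {\it et al.} corresponds to $2\beta a=0.097$. As a critical
law it would require $\alpha+\gamma\ge1.8$ for a resolved line, and
$\alpha+\gamma\ge1.6$ for a collapsing line on chains. The Ising, tricritical
and mean-field values of $\alpha+\gamma$ are $1.35$, $1.5$ and $1$. For a
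resolved line the Cross-Fisher value used in Ref.~\onlinecite{birgeneau} is
excluded as well. Of the four fits with a free offset in
Ref.~\onlinecite{haravifard}, only $2a=1.0\pm0.4$ could be an asymptotic
exponent.

The theorem also shows how a very small exponent can appear in a fit. If a line
is resolved and $\Delta_c>0$, the slope of $\ln\Delta$ against $\ln t$ between
$t/2$ and $t$ is $O(t^\zeta)$. A pure power law then returns an exponent that
tends to zero as the fitting range approaches $T_c$. This drift can be tested
experimentally. By part (iv), the same line must continue above a continuous
transition, so a pseudogap needs no separate mechanism.

One could instead read $a\approx1/6$ as a ground-state relation between gap and
distortion, altered by second-neighbor exchange. This is excluded by a different
argument. Let $H_0$ be any translation-invariant, finite-range, isotropic
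exchange Hamiltonian for a spin-$1/2$ chain, and let $H_\delta=H_0+\delta H'$
with $H'=\sum_j(-1)^jh_j$.

{\it Theorem 3.} Let $\Delta(\delta)$ be positive and continuous on
$(0,\delta_1]$. Suppose that on all sufficiently long even rings, locally
uniformly in $\delta$, $H_\delta$ has a unique ground state and a gap of at
least $\Delta(\delta)$. Then either the infinite chain $H_0$ has a ground state
of period two that breaks translation symmetry, or
\begin{equation}
\int_0^{\delta_1}\frac{d\delta}{\Delta(\delta)^2}=\infty .
\label{lsm}
\end{equation}

{\it Proof.} We may assume $\Delta\le1$. We use the local twist of Affleck and
Lieb \cite{al}, whose sign is known to distinguish the two dimerized phases
\cite{twist}:
\begin{equation}
O=\exp\Bigl(\frac{2\pi i}{l}\sum_{j=1}^{l-1}jS^z_j\Bigr).
\end{equation}
Since $e^{2\pi iS^z}=-1$, its translate by one site to the left is
$O'=-Oe^{2\pi i\Sigma/l}$, where $\Sigma=\sum_{j=0}^{l-1}S^z_j$.

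Consider the ground state of $H=H_{\delta_0}$ and put
$\Delta_0=\Delta(\delta_0)$. The operator $O^\dagger HO+OHO^\dagger-2H$ has at
most $Cl$ terms, each of norm at most $C/l^2$. Hence
$\Delta_0(1-|\langle O\rangle|^2)\le C/l$. The ground state is a singlet, and
only bonds straddling the ends of the block fail to commute with $\Sigma$. Hence
$\Delta_0\langle\Sigma^2\rangle\le\frac12\langle[\Sigma,[H,\Sigma]]\rangle\le C$,
which gives $|\langle O+O'\rangle|\le C/(l\sqrt{\Delta_0})$. If we take
$l=\lceil C_1/\Delta_0\rceil$ with $C_1$ large, the operator $X=O-O'$ therefore
has $|\langle X\rangle_{\delta_0}|\ge1$.

We now lower $\delta$ at fixed $l$, by quasi-adiabatic continuation \cite{hw}.
Choose an even Schwartz function whose Fourier transform equals 1 at the origin
and vanishes outside $[-1,1]$. Let $w(s)$ be its integral from $s$ to $\infty$
for $s>0$, extended as an odd function. Integration by parts gives
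$\int w(s)\sin\omega s\,ds=1/\omega$ for $|\omega|\ge1$. First-order
perturbation theory can then be written as
\begin{equation}
\frac{d\langle X\rangle_\delta}{d\delta}
=-i\int ds\,w\bigl(\Delta(\delta)s\bigr)\,\langle[H'(s),X]\rangle_\delta .
\end{equation}
The Lieb-Robinson bound gives $\|[H'(s),X]\|\le C(l+|s|)$, so this derivative is
at most $C(l/\Delta+1/\Delta^2)$ in modulus. Put
$\varepsilon=\int_0^{\delta_0}\Delta^{-2}d\delta$. By the Schwarz inequality,
for $0<\delta<\delta_0$ and long rings,
\begin{equation}
|\langle X\rangle_\delta-\langle X\rangle_{\delta_0}|
\le C\Bigl[\bigl(\varepsilon\delta_0/\Delta_0^2\bigr)^{1/2}+\varepsilon\Bigr].
\end{equation}

Suppose the integral in Eq.~(\ref{lsm}) is finite. As $\delta_0\to0$ we then
have $\varepsilon\to0$ and $\liminf\delta_0/\Delta_0^2=0$. We can thus fix
$\delta_0$ so that the right side is below $1/2$. Let the ring length tend to
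infinity, and then $\delta$ to zero, along convergent subsequences. The limit is
a ground state of $H_0$ that is invariant under translation by two sites. It has
$|\langle O\rangle-\langle O'\rangle|\ge1/2$, so it is not invariant under
translation by one. $\square$

A law $\Delta\propto\delta^{2a}$ therefore requires $a\ge1/4$ unless the uniform
chain is already dimerized. Numerical work places spontaneous dimerization above
a ratio $0.241$ of second- to first-neighbor exchange \cite{okamoto}. In that
range the gap is finite at $\delta=0$ and does not follow a pure power law.

Several questions remain open. As with Rushbrooke's inequality, the existence of
the transition and the values of $\alpha$ and $\gamma$ are inputs to Theorem 2.
We have not proved that $\Delta_c>0$, and with interchain exchange
Eq.~(\ref{cluster}) is an assumption. Our lattice is classical and has no
long-range strain coupling, whereas the phonons of CuGeO$_3$ are not slow. The
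bounds concern the limit $t\to0$ and do not forbid an effective exponent over a
finite range. Finally, we have bounded $a$ but not determined it. The scaling
argument of Fisher and Langer \cite{fl} suggests that a resolved line follows
the internal energy, $\Delta-\Delta_c\propto t^{1-\alpha}$. This would give
$a\approx1.4$ for Ising exponents, which is consistent with Eq.~(\ref{rush}),
but we have no proof of it.

\end{document}
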